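\documentclass{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ltop}{\lambda_{\mathrm{top}}}
\newcommand{\lbot}{\lambda_{\mathrm{bot}}}
\newcommand{\hF}{h_\mu^{\mathrm F}(\nu)}
\newcommand{\wh}{\widehat}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of exact dimensionality]{A short proof of exact
dimensionality for stationary measures with a single negative Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mukherjee. Let $\mu$ be an ergodic
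stationary measure for a random walk by $C^1$ diffeomorphisms of a closed
manifold, whose driving measure $\nu$ has a finite logarithmic moment. If all
Lyapunov exponents equal $\lambda<0$, then $\mu$ is exact dimensional, and its
dimension is the Furstenberg entropy divided by $-\lambda$. Each of the two
bounds on the pointwise dimension comes from Markov's inequality for one
explicit random variable. No covering theorem, differentiation theorem, maximal
inequality or version of Maker's theorem is invoked, and finiteness of the
entropy is a consequence of the argument.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a measure produced by contracting conformal dynamics is
expected to be an entropy divided by a rate of contraction. Mukherjee
\cite{Mukherjee} recently established this for stationary measures of random
$C^1$ diffeomorphisms with a single negative exponent, asking nothing of the
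driving measure beyond a logarithmic moment. The usual route to such a formula
writes the mass of a small ball as a telescoping product of ratios of masses,
and most of the effort goes into controlling these ratios at all scales at
once. We show that this can be bypassed. The result is a proof of the full
theorem from Markov's inequality and the ergodic theorems of Birkhoff and
Kingman.

\subsection{Setup and statement}
Throughout, $M$ is a closed smooth Riemannian manifold of dimension $d_M\ge1$,
with distance $d$ and open balls $B(x,r)$. If $M$ is disconnected, points of
distinct components are placed at a fixed distance exceeding the diameters of
all components. The \emph{lower} and \emph{upper pointwise dimensions} of a
Borel probability measure $\mu$ on $M$ are the Borel functions
\[
\underline d_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
\qquad
\overline d_\mu(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
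\]
If both agree $\mu$-almost everywhere with the same constant, then $\mu$ is
called \emph{exact dimensional} and the constant is denoted by $\dim(\mu)$.

Give $G=\Diff^1(M)$ the $C^1$ topology and put
$[f]_{C^1}=\sup_x\norm{D_xf}$. A diffeomorphism cannot decrease the total
volume of $M$, so $[f]_{C^1}\ge1$; in particular $f$ is $[f]_{C^1}$-Lipschitz
even if $M$ is disconnected. Let $\nu$ be a Borel probability measure on $G$
with
\begin{equation}\label{eq:moment}
\int_G\bigl(\log[f]_{C^1}+\log[f^{-1}]_{C^1}\bigr)\dd\nu(f)<\infty .
\end{equation}
The measure $\mu$ is \emph{$\nu$-stationary} if $\int f_*\mu\dd\nu(f)=\mu$, and
\emph{ergodic} if it is moreover extremal among stationary probability
measures. These conditions mean that $\nu^{\otimes\N}\otimes\mu$ is invariant,
respectively ergodic, for the skew product
$((f_k)_{k\ge0},x)\mapsto((f_{k+1})_{k\ge0},f_0(x))$; see
\cite[Chapter~5]{Viana}. For ergodic $\mu$, the \emph{top} and \emph{bottom
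Lyapunov exponents} are the finite, almost surely constant limits
\begin{align*}
\ltop&=\lim_{n\to\infty}\tfrac1n\log\norm{D_x(f_{n-1}\circ\dots\circ f_0)},\\
\lbot&=-\lim_{n\to\infty}\tfrac1n
\log\norm{(D_x(f_{n-1}\circ\dots\circ f_0))^{-1}}.
\end{align*}
Finally, the \emph{Furstenberg entropy} is
\[
\hF=\int_G D(f_*\mu\,\|\,\mu)\dd\nu(f)\in[0,\infty],
\]
where $D(\gamma\,\|\,\mu)$ equals $\int\log\frac{\dd\gamma}{\dd\mu}\dd\gamma$
if $\gamma\ll\mu$ and equals $\infty$ otherwise.

\begin{theorem}[{\cite[Theorem~1]{Mukherjee}}]\label{thm:main}
Assume that $\nu$ satisfies \eqref{eq:moment} and that $\mu$ is an ergodic
$\nu$-stationary probability measure with $\ltop=\lbot=\lambda<0$. Then $\mu$
is exact dimensional, with
\[
\dim(\mu)=\frac{\hF}{-\lambda}.
\]
\end{theorem}

As in \cite{Mukherjee}, this is the conjunction of two inequalities that remain
valid when the exponents differ.

\begin{theorem}[{\cite[Theorem~2]{Mukherjee}}]\label{thm:bounds}
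Assume that $\nu$ satisfies \eqref{eq:moment} and that $\mu$ is an ergodic
$\nu$-stationary probability measure. Then, $\mu$-almost everywhere,
\begin{enumerate}
\item[(i)] $\overline d_\mu\le\hF/(-\ltop)$, provided that $\ltop<0$;
\item[(ii)] $\underline d_\mu\ge\hF/(-\lbot)$, provided that $\lbot<0$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
For random matrices acting on the projective line, the formula goes back to
Ledrappier \cite{Ledrappier84}, with a weaker notion of dimension, and exact
dimensionality is proved in \cite{HochmanSolomyak}. Feng--Hu \cite{FengHu}
treat conformal iterated function systems with overlaps, Lessa \cite{Lessa} and
Ledrappier--Lessa \cite{LL} treat conditional measures on flag spaces, and
He--Jiao--Xu \cite[Theorem~1.2]{HJX} treat finitely supported $C^{1+\alpha}$
walks on the circle. Brown--Rodriguez Hertz \cite{BRH} allow several negative
exponents, for $C^{1+\alpha}$ maps and a discrete driving measure of finite
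entropy, and Brown--Lee \cite{BrownLee} extend their work to hyperbolic
stationary measures. Our argument does not give exact dimensionality for
distinct exponents.

The only earlier proof of Theorem~\ref{thm:main} in full generality that we
know of is Mukherjee's, which develops the telescoping method of
\cite{Ledrappier84,Lessa,LL}. It starts from Crauel's inequality
\cite{Crauel}, which makes the entropy finite. It then replaces $\nu$ by an
average of two convolution powers, whose entropy and ergodicity have to be
checked. The factors of the telescoping product converge by the Besicovitch
differentiation theorem, are dominated by means of an $L\log L$ maximal
inequality, and are averaged by an argument of Maker's type. A packing estimate
disposes of the boundary term.

None of these steps occurs below. For the upper bound, we compare a ratio of
masses with a Radon--Nikodym derivative just once, for the whole $n$-step
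composition. Only one direction of the comparison is needed, and it follows
from stationarity. For the lower bound, we give up an arbitrarily small amount
of entropy in order to replace the Radon--Nikodym derivative by a continuous
function, after which there is nothing left to differentiate. Crauel's
inequality for ergodic stationary measures comes out as a by-product.
Appendix~\ref{app} shows that the same proof covers the extension to an
arbitrary ergodic base given in \cite[Appendix~A]{Mukherjee}.

\section*{Acknowledgments}
The theorems proved here are due to Mukherjee, and working along backward
orbits is standard in this subject \cite{Ledrappier84,LL,Mukherjee}. Our use of
likelihood ratios is modelled on the Algoet--Cover proof of the
Shannon--McMillan--Breiman theorem; Lemma~\ref{lem:markov} is essentially
\cite[Lemma~1]{AlgoetCover}. The subadditive sequence in Lemma~\ref{lem:balls}
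is Kifer's \cite{Kifer}, and the induction following it is a familiar one (see
for instance \cite{Malicet} and \cite[Section~2]{LedrappierSurvey}).
Lemma~\ref{lem:q} is a normalized form of the Donsker--Varadhan variational
formula \cite{DV}, the normalization being that of Keane's $g$-functions
\cite{Keane}. All three lemmas are proved below. The contribution of this note
is the way they are combined in Section~\ref{sec:proof}.

\section{Proof}

\subsection{Proof outline}
Fix $\nu$ and $\mu$ as in Theorem~\ref{thm:bounds} and write $h=\hF$. We view a
$\mu$-typical point $x_0$ as the present position of a stationary orbit
$x_{k+1}=f_k(x_k)$, $k\in\Z$.

Revealing the last $n$ maps multiplies the likelihood of $x_0$ by about
$e^{nh}$. By Markov's inequality, it cannot multiply the probability of a ball
around $x_0$ by much more. But once these maps are revealed, a ball of radius
slightly above $e^{n\ltop}$ has probability bounded below, for a set of $n$ of
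positive density. So its $\mu$-measure is at least about $e^{-nh}$, which
gives~(i).

For (ii) we construct a positive random function on $M$ whose $\mu$-integral
has expectation $1$, and which is at least about $e^{nh}$ on a whole ball
around $x_0$ of radius slightly below $e^{n\lbot}$. By Markov's inequality, the
$\mu$-measure of that ball is at most about $e^{-nh}$.

Besides Birkhoff's theorem, we use Kingman's theorem \cite{Kingman} in the
following form: if $T$ is an ergodic probability preserving map and
$c_n\in L^1$ satisfy $c_{n+m}\le c_n+c_m\circ T^n$, then
$c_n/n\to\inf_m\frac1m\int c_m$ almost everywhere. Markov's inequality enters
as follows.

\begin{lemma}\label{lem:markov}
If $Z_n\ge0$ are random variables with $\E Z_n\le1$, then almost surely
$Z_n\le n^2$ for all large $n$.
\end{lemma}

\begin{proof}
The event $\{Z_n>n^2\}$ has probability at most $n^{-2}$. Apply the
Borel--Cantelli lemma.
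\end{proof}

\subsection{Two-sided extension and images of balls}
Let $X=G^\Z\times M$ and $F((f_k)_k,x)=((f_{k+1})_k,f_0(x))$. The natural
extension of $\nu^{\otimes\N}\otimes\mu$ is an ergodic $F$-invariant
probability measure $\PP$ on $X$ that projects to $\nu^{\otimes\N}\otimes\mu$
\cite[Section~5.4]{Viana}. We write $\E$ for its expectation. For
$z=((f_k)_k,x_0)\in X$ and $n\ge1$, put
\[
f_z^0=\mathrm{id},\qquad
f_z^n=f_{n-1}\circ\dots\circ f_0,\qquad
f_z^{-n}=(f_{-1}\circ\dots\circ f_{-n})^{-1},
\]
and let $x_k=f_z^k(x_0)$ for $k\in\Z$. By invariance of $\PP$, for each
$k\in\Z$ the variables $x_k,f_k,f_{k+1},\dots$ are independent, with laws
$\mu,\nu,\nu,\dots$. Kingman's theorem, invariance, and the identity
$(D_{x_0}f_z^n)^{-1}=D_{x_n}f^{-n}_{F^nz}$ give
\begin{equation}\label{eq:exponents}
\ltop=\inf_{n\ge1}\tfrac1n\E\log\norm{D_{x_0}f_z^n},\qquad
-\lbot=\inf_{n\ge1}\tfrac1n\E\log\norm{D_{x_0}f_z^{-n}}.
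\end{equation}
From here on, smoothness and the moment condition are used only in the next
lemma.

\begin{lemma}\label{lem:balls}
Let $a<0$ and $\delta>0$. In each of the following cases there is a measurable
$\rho:X\to(0,\infty)$ for which the stated inclusions hold almost surely.
\begin{enumerate}
\item[(i)] If $a>\ltop$: \
$f_z^nB(x_0,\rho(z))\subset B(x_n,e^{na})$ for all $n\ge0$.
\item[(ii)] If $a<\lbot$: \
$f_z^{-j}B(x_0,\rho(z)e^{na})\subset B(x_{-j},\delta)$ for all $0\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t>0$ and $n\ge1$ define
\[
L_n^t(z)=\sup\Bigl\{\log\frac{d(f_z^ny,x_n)}{d(y,x_0)}\;:\;
y\ne x_0,\ \ d(f_z^jy,x_j)<t\text{ for }0\le j<n\Bigr\}.
\]
The admissible points $y$ form a punctured open neighbourhood of $x_0$. So the
supremum may be restricted to a fixed countable dense subset of $M$, and
$L_n^t$ is measurable. If $y$ is admissible for $L^t_{n+m}(z)$, then it is
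admissible for $L_n^t(z)$ and $f_z^ny$ is admissible for $L_m^t(F^nz)$. Hence
$L_{n+m}^t\le L_n^t+L_m^t\circ F^n$. Moreover,
\[
|L_n^t|\le\sum_{j=0}^{n-1}\bigl(\log[f_j]_{C^1}+\log[f_j^{-1}]_{C^1}\bigr)
\qquad\text{and}\qquad
\lim_{t\to0}L_n^t=\log\norm{D_{x_0}f_z^n}.
\]
By \eqref{eq:exponents} there is $N$ with $\E\log\norm{D_{x_0}f_z^N}<Na$. By
\eqref{eq:moment} and dominated convergence, $\E L_N^t<Na$ for some
$t\le\min\{1,\delta\}$. Kingman's theorem now gives $\lim_n L_n^t/n<a$ almost
surely. So there is a measurable, almost surely finite $C=C(z)\ge1$ with
$e^{L_n^t}\le Ce^{na}$ for all $n\ge1$.

Put $\rho=t/C$ and let $d(y,x_0)<\rho$. We claim that for all $n\ge0$,
\[
d(f_z^ny,x_n)\le Ce^{na}d(y,x_0)<te^{na}\le t .
\]
This is clear if $n=0$ or $y=x_0$. Otherwise, the claim at the times
$0,\dots,n-1$ makes $y$ admissible for $L_n^t(z)$, which gives the claim at
time $n$. As $t\le1$, this proves~(i).

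(ii) Run the same construction with $F^{-1}$, $f_z^{-n}$, $x_{-n}$ and $-a$ in
place of $F$, $f_z^n$, $x_n$ and $a$. Since $-\lbot<-a$, the second formula in
\eqref{eq:exponents} yields $t\le\delta$ and $C\ge1$ as before. Put $\rho=t/C$.
If $d(y,x_0)<\rho e^{na}$, then induction on $j=0,\dots,n$ gives
\[
d(f_z^{-j}y,x_{-j})\le Ce^{-ja}d(y,x_0)<te^{(n-j)a}\le t\le\delta. \qedhere
\]
\end{proof}

\subsection{Change of density}\label{sec:density}
Consider the two probability measures
\[
P=\int_G\delta_f\otimes f_*\mu\dd\nu(f)
\qquad\text{and}\qquad R=\nu\otimes\mu
\]
on $G\times M$. The first is the law of $(f_{-1},x_0)$, and its marginal on $M$
is $\mu$. If $h<\infty$, then $f_*\mu\ll\mu$ for $\nu$-almost every $f$, so
$P\ll R$ by Fubini's theorem. Whenever $P\ll R$, we fix a Borel density
$J=\dd P/\dd R$. Testing on a countable algebra that generates the Borel sets
of $M$, we find
\begin{equation}\label{eq:J}
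f_*\mu=J(f,\cdot)\,\mu\ \text{ for $\nu$-almost every $f$},
\qquad\text{and hence}\qquad h=\int\log J\dd P .
\end{equation}
Here the negative part of $\log J$ is $P$-integrable, because $u\log u\ge-1$.

The next lemma provides a continuous substitute for $J$. It does not assume
that $h$ is finite or that $J$ exists.

\begin{lemma}\label{lem:q}
For every real $s<h$ there are $\delta>0$ and a continuous function
$q:G\times M\to(0,\infty)$, with $\log q$ bounded, such that
\[
\int_Gq(f,y)\dd\nu(f)=1\ \text{ for every }y\in M,
\qquad\text{and}\qquad
\int\log q_\delta\dd P>s,
\]
where $q_\delta(f,x)=\inf_{y\in B(x,\delta)}q(f,y)$.
\end{lemma}

\begin{proof}
We first find a bounded Borel function $\varphi$ with
\begin{equation}\label{eq:DV}
\int\varphi\dd P-\log\int e^\varphi\dd R>s .
\end{equation}
If there is a set $E$ with $R(E)=0<P(E)$, take a large multiple of its
indicator. Otherwise $P\ll R$, and we let $\varphi_k$ be $\log J$ truncated to
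$[-k,k]$. Then $\int\varphi_k\dd P\to h$ by \eqref{eq:J}, while
$\int e^{\varphi_k}\dd R\le\int(J+e^{-k})\dd R=1+e^{-k}$. So
$\varphi=\varphi_k$ works for large $k$. Since $G\times M$ is metrizable,
$\varphi$ is a limit in $L^1(P+R)$ of uniformly bounded continuous functions.
We may therefore take $\varphi$ in \eqref{eq:DV} to be bounded and continuous.

Put $c(y)=\int e^{\varphi(f,y)}\dd\nu(f)$ and
$q(f,y)=e^{\varphi(f,y)}/c(y)$. Then $\log q$ is bounded and continuous, and
$q$ has the required normalization. By Jensen's inequality,
\[
\int\log q\dd P=\int\varphi\dd P-\int\log c\dd\mu
\ge\int\varphi\dd P-\log\int e^\varphi\dd R>s .
\]
The functions $\log q_\delta$ are Borel, since the infimum may be taken over a
countable dense set. They converge boundedly to $\log q$ as $\delta\to0$, so
any small $\delta$ will do.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:bounds}}
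\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(i)}]
We may assume $h<\infty$. Fix $s>h$ and $a\in(\ltop,0)$. Given
$f_{-1},\dots,f_{-n}$, the conditional law of $x_0$ is
\[
\mu_n=(f_{-1}\circ\dots\circ f_{-n})_*\mu,
\]
and $\E\mu_n=\mu$ by stationarity. By \eqref{eq:J}, almost surely
$\mu_{j+1}=J(f_{-j-1},f_z^{-j}(\cdot))\,\mu_j$ for all $j\ge0$, where
$\mu_0=\mu$. Therefore
\[
\mu_n=J_n\,\mu,\qquad\text{where}\quad
J_n(y)=\prod_{j=0}^{n-1}J(f_{-j-1},f_z^{-j}y).
\]
Now $\log J_n(x_0)$ is a Birkhoff sum for $F^{-1}$ of the function
$\log J(f_{-1},x_0)$, whose mean is $h$. So almost surely
$0<J_n(x_0)\le e^{ns}$ for all large $n$.

Let $B_n=B(x_0,e^{na})$. Since $x_0\in\supp\mu$ almost surely, we may define
\[
Z_n=\frac{\mu_n(B_n)}{J_n(x_0)\,\mu(B_n)} .
\]
When we condition on $f_{-1},\dots,f_{-n}$ and integrate over $x_0$, the
density $J_n$ cancels:
\[
\E Z_n\le\E\int_M\frac{\mu_n(B(y,e^{na}))}{\mu(B(y,e^{na}))}\dd\mu(y)=1,
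\]
the equality being Tonelli's theorem together with $\E\mu_n=\mu$. We apply
Lemma~\ref{lem:markov}, and then Lemma~\ref{lem:balls}(i) at the point
$F^{-n}z$. Almost surely, for all large $n$,
\begin{equation}\label{eq:mass-below}
n^2e^{ns}\mu(B_n)\ge\mu_n(B_n)=\mu(f_z^{-n}B_n)
\ge\mu\bigl(B(x_{-n},\rho(F^{-n}z))\bigr).
\end{equation}

Again because $x_0\in\supp\mu$, there is $b>0$ for which the set
$A=\{z:\mu(B(x_0,\rho(z)))\ge b\}$ has positive measure. Let $n_1<n_2<\cdots$
be the times $n\ge1$ with $F^{-n}z\in A$. By Birkhoff's theorem
$k/n_k\to\PP(A)$ almost surely, so $n_k/n_{k-1}\to1$. Given a small $r>0$,
choose $k$ with $e^{n_ka}\le r<e^{n_{k-1}a}$. Then \eqref{eq:mass-below} at
time $n_k$ gives
\[
\frac{\log\mu(B(x_0,r))}{\log r}
\le\frac{n_ks+2\log n_k-\log b}{n_{k-1}|a|}.
\]
Thus $\overline d_\mu(x_0)\le s/|a|$ almost surely. Let $s\downarrow h$ and
$a\downarrow\ltop$ along sequences, and recall that $x_0$ has law $\mu$.
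\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(ii)}]
Fix real numbers $s<h$ and $a<\min\{0,\lbot\}$. Take $q$ and $\delta$ from
Lemma~\ref{lem:q}, and then $\rho$ from Lemma~\ref{lem:balls}(ii). Define
\[
W_n=\int_M\prod_{j=0}^{n-1}q(f_{-j-1},f_z^{-j}y)\dd\mu(y).
\]
For fixed $y$, the point $f_z^{-j}y$ depends only on $f_{-1},\dots,f_{-j}$. If
we integrate the product over $f_{-n}$, then over $f_{-n+1}$, and so on, the
normalization of $q$ removes one factor at each step. Hence $\E W_n=1$.

For $y\in B(x_0,\rho(z)e^{na})$ and $j<n$ we have
$f_z^{-j}y\in B(x_{-j},\delta)$. Restricting the integral to this ball gives
\[
W_n\ge\mu\bigl(B(x_0,\rho(z)e^{na})\bigr)
\prod_{j=0}^{n-1}q_\delta(f_{-j-1},x_{-j}).
\]
By Birkhoff's theorem for $F^{-1}$ and the inequality
$\int\log q_\delta\dd P>s$, the last product eventually exceeds $e^{ns}$. So,
by Lemma~\ref{lem:markov}, almost surely
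\[
\mu\bigl(B(x_0,\rho(z)e^{na})\bigr)\le n^2e^{-ns}
\qquad\text{for all large }n.
\]
Given a small $r>0$, choose $n$ with
$\rho(z)e^{(n+1)a}<r\le\rho(z)e^{na}$. Then
$-\log\mu(B(x_0,r))\ge ns-2\log n$ and $-\log r=n|a|+O(1)$. Thus
\begin{equation}\label{eq:lower}
\underline d_\mu(x_0)\ge s/|a|\qquad\text{almost surely.}
\end{equation}
As $\lbot<0$, we may let $s\uparrow h$ and $a\uparrow\lbot$ along sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two parts of Theorem~\ref{thm:bounds} give
$h/(-\lambda)\le\underline d_\mu\le\overline d_\mu\le h/(-\lambda)$ at
$\mu$-almost every point.
\end{proof}

Note that \eqref{eq:lower} was obtained for every $a<\min\{0,\lbot\}$, whatever
the sign of $\lbot$. Every Borel probability measure on $M$ has lower pointwise
dimension at most $d_M$ almost everywhere, so we recover Crauel's inequality
$h\le d_M\max\{0,-\lbot\}$. In particular, $h$ is finite.

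\appendix

\section{Skew products over an ergodic base}\label{app}

This appendix is not needed for Theorems~\ref{thm:main} and~\ref{thm:bounds}.
It shows that independence of the maps can be replaced by conditioning on the
base.

\subsection{Setting and statement}
Let $\theta$ be an ergodic measure preserving map, not necessarily invertible,
of a standard probability space $(\Omega,\wh\nu)$. Let
$\omega\mapsto f_\omega\in G$ be a measurable map whose law satisfies
\eqref{eq:moment}. Suppose that
$\wh\mu=\int\delta_\omega\otimes\wh\mu_\omega\dd\wh\nu(\omega)$ is an ergodic
invariant probability measure for
$(\omega,x)\mapsto(\theta\omega,f_\omega(x))$. Define $\ltop$ and $\lbot$ as
before, using $f_k=f_{\theta^k\omega}$, and set
\[
h=\int_\Omega
D\bigl((f_\omega)_*\wh\mu_\omega\,\|\,\wh\mu_{\theta\omega}\bigr)
\dd\wh\nu(\omega).
\]

\begin{theorem}[{\cite[Appendix~A]{Mukherjee}}]\label{thm:base}
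For $\wh\mu$-almost every $(\omega,x)$,
\begin{enumerate}
\item[(i)] $\overline d_{\wh\mu_\omega}(x)\le h/(-\ltop)$, provided that
$\ltop<0$;
\item[(ii)] $\underline d_{\wh\mu_\omega}(x)\ge h/(-\lbot)$, provided that
$\lbot<0$.
\end{enumerate}
Consequently, when $\ltop=\lbot=\lambda<0$, almost every $\wh\mu_\omega$ is
exact dimensional of dimension $h/(-\lambda)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:base}}
Up to null sets, we may assume that $\Omega=[0,1]$ and that all the data are
Borel. Let $(X,\PP,F)$ be the natural extension of the skew product. Its points
are the two-sided orbits $z=(\omega_k,x_k)_{k\in\Z}$, and we put
$f_k=f_{\omega_k}$. Formula \eqref{eq:exponents} and Lemma~\ref{lem:balls} did
not use independence, so they remain valid. On $\Omega\times M$ define
\[
P=\int\delta_\omega\otimes(f_\omega)_*\wh\mu_\omega\dd\wh\nu(\omega),
\qquad
R=\int\delta_\omega\otimes\wh\mu_{\theta\omega}\dd\wh\nu(\omega).
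\]
Then $P$ is the law of $(\omega_{-1},x_0)$. As in Section~\ref{sec:density},
$h<\infty$ implies $P\ll R$; and if $P=JR$, then
$(f_\omega)_*\wh\mu_\omega=J(\omega,\cdot)\,\wh\mu_{\theta\omega}$ for almost
every $\omega$ and $h=\int\log J\dd P$.

(i) Assume $h<\infty$, and fix $s>h$ and $a\in(\ltop,0)$. The conditional law
of $x_0$ given $\omega_{-n}$ is
\[
\mu_n=(f_{-1}\circ\dots\circ f_{-n})_*\wh\mu_{\omega_{-n}}
=J_n\,\wh\mu_{\omega_0},
\qquad J_n(y)=\prod_{j=0}^{n-1}J(\omega_{-j-1},f_z^{-j}y).
\]
Since $\omega_0$ is a function of $\omega_{-n}$, we have
$\E[\mu_n\mid\omega_0]=\wh\mu_{\omega_0}$. Let $B_n=B(x_0,e^{na})$ and
$Z_n=\mu_n(B_n)/(J_n(x_0)\wh\mu_{\omega_0}(B_n))$. Conditioning first on
$\omega_{-n}$ and then on $\omega_0$ shows that $\E Z_n\le1$. In place of
\eqref{eq:mass-below} we obtain, almost surely for all large $n$,
\[
n^2e^{ns}\wh\mu_{\omega_0}(B_n)
\ge\wh\mu_{\omega_{-n}}\bigl(B(x_{-n},\rho(F^{-n}z))\bigr).
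\]
The argument ends as in Section~\ref{sec:proof}, with
$A=\{z:\wh\mu_{\omega_0}(B(x_0,\rho(z)))\ge b\}$.

(ii) Fix $s<h$ and $a<\lbot$. The first paragraph of the proof of
Lemma~\ref{lem:q} gives a bounded continuous $\varphi$ on $\Omega\times M$
satisfying \eqref{eq:DV}. Let $\kappa_\xi$ be the conditional law under
$\wh\nu$ of $\omega$ given $\theta\omega=\xi$, and put
\[
c(\xi,y)=\int e^{\varphi(\omega,y)}\dd\kappa_\xi(\omega),
\qquad
q(\omega,y)=\frac{e^{\varphi(\omega,y)}}{c(\theta\omega,y)} .
\]
Then $\log q$ is bounded, Borel, and continuous in $y$. For almost every $\xi$
we have $\int q(\omega,y)\dd\kappa_\xi(\omega)=1$ for all $y$. Under $P$ the
pair $(\theta\omega,y)$ has law $\wh\mu$, and
$\int c\dd\wh\mu=\int e^\varphi\dd R$. So Jensen's inequality again gives
$\int\log q\dd P>s$, and hence $\int\log q_\delta\dd P>s$ for some $\delta>0$.
Define
\[
W_n=\int_M\prod_{j=0}^{n-1}q(\omega_{-j-1},f_z^{-j}y)\dd\wh\mu_{\omega_0}(y).
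\]
Everything in this expression is determined by $\omega_{-n+1}$, except for the
argument $\omega_{-n}$ of the last factor, whose conditional law is
$\kappa_{\omega_{-n+1}}$. Thus $\E[W_n\mid\omega_{-n+1}]=W_{n-1}$, with
$W_0=1$, and so $\E W_n=1$. As in Section~\ref{sec:proof}, restricting the
integral to $B(x_0,\rho(z)e^{na})$ shows that, almost surely, this ball has
$\wh\mu_{\omega_0}$-measure at most $n^2e^{-ns}$ for all large $n$. Hence
$\underline d_{\wh\mu_{\omega_0}}(x_0)\ge s/|a|$. Since $(\omega_0,x_0)$ has
law $\wh\mu$, letting $s\uparrow h$ and $a\uparrow\lbot$ completes the proof.
\qed

\begin{thebibliography}{99}

\bibitem{AlgoetCover}
P.~H. Algoet and T.~M. Cover,
\emph{A sandwich proof of the Shannon--McMillan--Breiman theorem},
Ann. Probab. \textbf{16} (1988), no.~2, 899--909.

\bibitem{BrownLee}
A.~Brown and H.~Lee,
\emph{Exact dimensionality of hyperbolic stationary measures},
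preprint, arXiv:2611.41830, 2026.

\bibitem{BRH}
A.~Brown and F.~Rodriguez Hertz,
\emph{Entropy formula for Furstenberg entropy: invariance principle and exact
dimensionality of contracting stationary measures},
preprint, arXiv:2611.41798, 2026.

\bibitem{Crauel}
H.~Crauel,
\emph{Non-Markovian invariant measures are hyperbolic},
Stochastic Process. Appl. \textbf{45} (1993), no.~1, 13--28.

\bibitem{DV}
M.~D. Donsker and S.~R.~S. Varadhan,
\emph{Asymptotic evaluation of certain Markov process expectations for large
time,~I},
Comm. Pure Appl. Math. \textbf{28} (1975), 1--47.

\bibitem{FengHu}
D.-J. Feng and H.~Hu,
\emph{Dimension theory of iterated function systems},
Comm. Pure Appl. Math. \textbf{62} (2009), no.~11, 1435--1500.

\bibitem{HJX}
W.~He, Y.~Jiao, and D.~Xu,
\emph{Dimension theory of group actions by circle diffeomorphisms I:
Stationary measures},
preprint, arXiv:2610.13254, 2026.

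\bibitem{HochmanSolomyak}
M.~Hochman and B.~Solomyak,
\emph{On the dimension of Furstenberg measure for $\mathrm{SL}_2(\mathbb R)$
random matrix products},
Invent. Math. \textbf{210} (2017), no.~3, 815--875.

\bibitem{Keane}
M.~Keane,
\emph{Strongly mixing $g$-measures},
Invent. Math. \textbf{16} (1972), 309--324.

\bibitem{Kifer}
Yu.~Kifer,
\emph{Characteristic exponents of dynamical systems in metric spaces},
Ergodic Theory Dynam. Systems \textbf{3} (1983), no.~1, 119--127.

\bibitem{Kingman}
J.~F.~C. Kingman,
\emph{The ergodic theory of subadditive stochastic processes},
J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem{Ledrappier84}
F.~Ledrappier,
\emph{Quelques propri\'et\'es des exposants caract\'eristiques},
in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XII--1982},
Lecture Notes in Math., vol.~1097, 1984, 305--396.

\bibitem{LedrappierSurvey}
F.~Ledrappier,
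\emph{Invariance principle and dynamics},
preprint, arXiv:2602.21131, 2026.

\bibitem{LL}
F.~Ledrappier and P.~Lessa,
\emph{Exact dimension of dynamical stationary measures},
J. Mod. Dyn. \textbf{20} (2024), 679--715.

\bibitem{Lessa}
P.~Lessa,
\emph{Entropy and dimension of disintegrations of stationary measures},
Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), no.~4, 105--129.

\bibitem{Malicet}
D.~Malicet,
\emph{Random walks on $\mathrm{Homeo}(S^1)$},
Comm. Math. Phys. \textbf{356} (2017), 1083--1116.

\bibitem{Mukherjee}
S.~Mukherjee,
\emph{Exact dimensionality of stationary measures for random diffeomorphisms
with all Lyapunov exponents equal and negative},
preprint, arXiv:2609.10538, 2026.

\bibitem{Viana}
M.~Viana,
\emph{Lectures on Lyapunov Exponents},
Cambridge Stud. Adv. Math., vol.~145, Cambridge Univ. Press, Cambridge, 2014.

\end{thebibliography}
\end{document}
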